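\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{prob}{Problem}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Sublattices of projective Banach lattices]{On the order continuous sublattices of projective Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which order continuous Banach lattices embed as sublattices of projective Banach lattices. In infinite dimension they are, up to isomorphism, the sequence spaces normed by a certain kind of linear program, and all of them embed in $FBL(\N)$. We also prove that the spreading models of disjoint sequences in projective Banach lattices are exactly the distributionally concave bases. As applications, every Orlicz sequence space $h_M$ embeds and Tsirelson's space does not, the Lorentz space $\ell_{p,q}$ embeds if and only if $q\le p$, and $\ell_p(\ell_q)$ embeds if and only if $p\le q$.
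\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

This paper concerns the sublattices of the free and projective Banach lattices introduced by B. de Pagter and A. W. Wickstead \cite{dPW}. All spaces are real. We say that a Banach lattice $X$ \textit{embeds} in a Banach lattice $Y$ if $X$ is lattice isomorphic to a closed sublattice of $Y$.

\begin{defn}
A Banach lattice $P$ is \textit{projective} if there is $\lambda\geq 1$ such that every lattice homomorphism $T$ from $P$ into a quotient $Y/J$ of a Banach lattice by a closed ideal lifts to a lattice homomorphism from $P$ into $Y$ of norm at most $\lambda\norm{T}$.
\end{defn}

This is the notion called $\infty$-projectivity in \cite{AMR2}. In \cite{dPW} every $\lambda>1$ is required to work. The distinction does not affect our results.

The basic example is the free Banach lattice $FBL(A)$ over a set $A$, which is projective with every $\lambda>1$ \cite[Proposition 10.2]{dPW}. We use its description from \cite{ART}. For a positively homogeneous function $f\colon \ell_\infty(A)\to\R$, put
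$$\norm{f}=\sup\Big\{\sum_{i=1}^k|f(x_i)| : k\in\N,\ x_i\in\ell_\infty(A),\ \sum_{i=1}^k|x_i|\le \one\Big\},$$
where $\one$ is the constant function and the order is coordinatewise. Then $FBL(A)$ is the closed sublattice generated by the coordinate functions $\delta_j(x)=x(j)$, $j\in A$, among the functions of finite norm. Its elements are continuous on $[-1,1]^A$ for the product topology. Every positively homogeneous function that is a continuous function of finitely many coordinates belongs to $FBL(A)$ (see \cite[Proposition 5.3]{dPW} or \cite[Section 4]{AMRT}), and these functions are dense. If $P$ is projective, the canonical homomorphism from $FBL(B_P)$ onto $P$ has a lattice homomorphism as a right inverse. Hence a Banach lattice embeds in a projective one if and only if it embeds in some $FBL(A)$.

De Pagter and Wickstead proposed to determine the structure of projective Banach lattices, and asked whether the atomic order continuous ones are projective \cite[Section 12]{dPW}. The answer is negative already for $c_0$ \cite{AMR1} and for $\ell_2$ \cite{AMR2}. On the other hand, every Banach lattice $X$ ordered by a $1$-unconditional basis embeds in $FBL[X]$, the free Banach lattice generated by the Banach space $X$; see \cite{AMRT} and \cite[Section 8]{OTTT}. But $FBL[X]$ is seldom projective, since this forces $X$ to have the Schur property \cite{AMR2}.

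This leaves the sublattice version of the question: which order continuous Banach lattices at least embed in a projective one? We have not seen it stated as a numbered problem, and as far as we know it was open. The restrictions on sublattices of free Banach lattices recorded in \cite{AMRT} are a chain condition and the existence of enough real lattice homomorphisms, and every lattice with an unconditional basis satisfies both. Our answer uses the following norms on the space $c_{00}$ of finitely supported sequences.

\begin{defn}\label{defcover}
For each $n\in\N$, let $V_n$ be a nonempty finite set of nonzero finitely supported vectors of $[0,\infty)^\N$. The associated \textit{covering norm} of $a\in c_{00}$ is
$$\norm{a}=\min\big\{\norm{c}_1 : c\in\ell_1,\ c\geq 0,\ \langle c,v\rangle\geq |a_n| \text{ for all } n\in\N,\ v\in V_n\big\}.$$
The completion of $c_{00}$ under such a norm is called a \textit{covering space}.
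\end{defn}

For instance, $V_n=\{e_n\}$ gives $\ell_1$ and $V_n=\{e_1\}$ gives $c_0$. The finiteness requirements are essential: without the one on the supports, every lattice norm on $c_{00}$ would be of this form.

\begin{thm}\label{thmA}
For an infinite-dimensional order continuous Banach lattice $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ embeds in a projective Banach lattice;
\item $X$ embeds in $FBL(\N)$;
\item $X$ is lattice isomorphic to a covering space.
\end{enumerate}
\end{thm}

Finite-dimensional Banach lattices are themselves projective \cite[Theorem 11.1]{dPW}, so nothing is lost by leaving them out. Theorem~\ref{thmA} is proved in Section~\ref{seccover}, where we describe all disjoint sequences in $FBL(A)$ up to $(1+\eps)$-equivalence.

Section~\ref{secspread} deals with spreading models, for which we obtain an intrinsic criterion. For $a\in c_{00}$, let $\nu_a$ be the measure on $(0,\infty)$ given by $\nu_a(\{t\})=\#\{n:|a_n|=t\}$. A lattice norm on $c_{00}$ is \textit{distributionally concave} if there is $K$ such that
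$$\min_{1\le i\le m}\|a^i\|\le K\norm{a}$$
whenever $\nu_a$ is a convex combination of $\nu_{a^1},\ldots,\nu_{a^m}$. This is the sequence space version of a notion of N. J. Kalton \cite{Kal}; see also \cite{MS}. The case $m=1$ shows that such a norm is equivalent to a symmetric one.

\begin{thm}\label{thmB}
A normalized $1$-unconditional basis is equivalent to a spreading model of a disjoint sequence in a projective Banach lattice if, and only if, its norm is distributionally concave. Moreover, if a normalized disjoint sequence in a projective Banach lattice generates a spreading model, then one of its subsequences dominates that model.
\end{thm}

In Section~\ref{secclassical} we decide the question for the classical sequence spaces. In direct sums, the exponent $\infty$ always stands for a $c_0$-sum.

\begin{thm}\label{thmC}
\leavevmode
\begin{enumerate}[(a)]
\item The closed span of the unit vectors in any Orlicz or modular sequence space embeds in $FBL(\N)$.
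\item For $1\le p_1,\ldots,p_r\le\infty$, the lattice $\ell_{p_1}(\ell_{p_2}(\cdots(\ell_{p_r})\cdots))$ embeds in a projective Banach lattice if, and only if, $p_1\le p_2\le\cdots\le p_r$. In that case it embeds isometrically in $FBL(\N)$.
\item For $1<p<\infty$ and $1\le q<\infty$, the Lorentz space $\ell_{p,q}$ embeds in a projective Banach lattice if, and only if, $q\le p$.
\item Neither Tsirelson's space nor any of its $p$-convexifications, $1<p<\infty$, embeds in a projective Banach lattice.
\end{enumerate}
\end{thm}

The orderings of the exponents in (b) and (c) are the ones that appear in the study of linear embeddings into $L_1$ \cite{RS,Sch}, but here the exponent $2$ plays no role.

\section{Disjoint sequences and covering norms}\label{seccover}

Fix a set $A$ and write $Q=[0,1]^A$. For $f\in FBL(A)$ and $0\le u\in\ell_\infty(A)$, define
$$f^\sharp(u)=\sup\Big\{\sum_{i=1}^k|f(x_i)| : k\in\N,\ \sum_{i=1}^k|x_i|\le u\Big\}.$$
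We call $f^\sharp$ the \textit{profile} of $f$. It is increasing, positively homogeneous and superadditive, hence concave, and $f^\sharp(\one)=\norm{f}$. The norm on the span of a disjoint sequence can be read from the profiles.

\begin{lem}\label{lemprofile}
Let $f,g,f_1,\ldots,f_k\in FBL(A)$.
\begin{enumerate}
\item $|f^\sharp(u)-g^\sharp(u)|\le\norm{f-g}$ for every $u\in Q$.
\item For every $\eps>0$ there is a finite set $F\subset A$ such that $f^\sharp(u\one_F)\geq f^\sharp(u)-\eps$ for all $u\in Q$.
\item If $f_1,\ldots,f_k$ are pairwise disjoint, then for all scalars $a_l$,
$$\Big\|\sum_{l=1}^k a_lf_l\Big\|=\sup\Big\{\sum_{l=1}^k|a_l|f_l^\sharp(u_l): u_l\in Q,\ \sum_{l=1}^k u_l\le\one\Big\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the triangle inequality. For the second, take $g$ depending only on the coordinates in a finite set $F$ with $\norm{f-g}\le\eps/2$. Then $g^\sharp(u\one_F)=g^\sharp(u)$, and (1) applies.

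For the third, note that $|\sum_l a_lf_l|=\sum_l|a_l||f_l|$. Putting together families of points that almost attain the values $f_l^\sharp(u_l)$ gives the inequality $\geq$. Conversely, suppose $\sum_i|x_i|\le\one$. At each $x_i$ at most one $f_l$ is nonzero. If $u_l$ is the sum of the $|x_i|$ with $f_l(x_i)\neq0$, then $\sum_l u_l\le\one$ and $\sum_i|f_l(x_i)|\le f_l^\sharp(u_l)$. This gives the inequality $\le$.
\end{proof}

It is convenient to work with a family of norms slightly larger than that of Definition~\ref{defcover}. Let $J$ be a countable set. A \textit{concave system} is a countable family $g=(g_n)$ of nonzero, concave, positively homogeneous functions $g_n\colon[0,\infty)^J\to[0,\infty)$, each of which is a continuous function of finitely many coordinates. Such functions are superadditive, and therefore increasing. We denote by $X_g$ the completion of the finitely supported families of scalars under the lattice norm
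\begin{equation}\label{eqXg}
\norm{a}_g=\sup\Big\{\sum_n|a_n|g_n(u_n): u_n\geq0,\ \sum_n u_n\le\one\Big\}.
\end{equation}

Every covering space is of this form. Indeed, given the sets $V_n$, put
\begin{equation}\label{eqpoly}
g_n(u)=\max\Big\{\sum_{v\in V_n}s_v : s_v\geq0,\ \sum_{v\in V_n}s_vv\le u\Big\}.
\end{equation}
By linear programming duality, $g_n$ is the minimum of finitely many nonnegative linear forms in finitely many coordinates, so $g$ is a concave system. For $a\in c_{00}$, the number $\norm{a}_g$ is the maximum of $\sum_{n,v}|a_n|s_{n,v}$ subject to $s_{n,v}\geq0$ and $\sum_{n,v}s_{n,v}v\le\one$, where $n$ runs over the support of $a$ and $v$ over $V_n$. The dual of this finite linear program is the one in Definition~\ref{defcover}.

\begin{prop}\label{propembed}
For every concave system $g$, the space $X_g$ is lattice isometric to a sublattice of $FBL(\N)$.
\end{prop}

\begin{proof}
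We may assume that the indices $n$ are positive integers and that $J=\{1,2,\ldots\}$. We work in $FBL(\{0\}\cup J)$, and use the extra coordinate to make the functions disjoint. Put
$$w=\sum_{j\in J}2^{-j}|\delta_j|,\qquad \varphi_n=\big((\delta_0-2^{-n}w)\wedge(2^{1-n}w-\delta_0)\big)^+.$$
Since $\varphi_n(x)>0$ exactly when $2^{-n}w(x)<x(0)<2^{1-n}w(x)$, the $\varphi_n$ are pairwise disjoint.

The function $G_n(x)=g_n\big((|x(j)|)_{j\in J}\big)$ belongs to the free lattice. If $g_n$ depends only on the first $m$ coordinates, then $G_n\le C_nw$ with $C_n=2^mg_n(\one)$. Define
$$f_n=G_n\wedge 2^{n+1}C_n\varphi_n.$$
These elements are positive and pairwise disjoint. Superadditivity of $g_n$ gives $f_n^\sharp(u)\le g_n(u|_J)$. So $\norm{\sum a_nf_n}\le\norm{a}_g$ by Lemma~\ref{lemprofile}(3).

Conversely, take finitely many $u_n\in[0,1]^J$ with $\sum_n u_n\le\one$. Let $x_n$ be the point with
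$$x_n|_J=u_n,\qquad x_n(0)=3\cdot2^{-n-1}\sum_{j\in J}2^{-j}u_n(j).$$
Then $\varphi_n(x_n)=2^{-n-1}w(x_n)$, and hence $f_n(x_n)=g_n(u_n)$. Also $\sum_n x_n(0)\le\sum_j2^{-j}=1$, so $\sum_n|x_n|\le\one$. Testing the norm on these points, we get $\norm{\sum a_nf_n}\geq\sum|a_n|g_n(u_n)$. Thus $a\mapsto\sum a_nf_n$ extends to a lattice isometry on $X_g$.
\end{proof}

\begin{prop}\label{propcover}
Let $(f_n)$ be a normalized disjoint sequence in $FBL(A)$ and let $0<\eps<1$. There is a covering norm such that, for all $a\in c_{00}$,
$$(1-\eps)\Big\|\sum_n a_nf_n\Big\|\le\norm{a}\le(1+\eps)\Big\|\sum_n a_nf_n\Big\|.$$
\end{prop}

\begin{proof}
Put $\eps_n=2^{-n-1}\eps$. Choose a nonempty finite set $F_n\subset A$ and a continuous positively homogeneous function $h_n\geq0$ on $\R^{F_n}$ with $\big\||f_n|-h_n\big\|\le\eps_n$. Let $B_n$ be the unit ball of $\ell_1(F_n)$. By uniform continuity there is $\eta_n>0$ such that, on $B_n$, rounding every coordinate towards zero to a multiple of $\eta_n$ changes $h_n$ by at most $\eps_n/\#F_n$. Let
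$$V_n=\big\{|z|/h_n(z): z\in B_n\cap\eta_n\mathbb{Z}^{F_n},\ h_n(z)>0\big\},$$
and define $g_n$ by \eqref{eqpoly}. By homogeneity, $g_n\le h_n^\sharp$.

Now let $u\in Q$ and $\sum_i|x_i|\le u$. Put $t_i=\sum_{j\in F_n}|x_i(j)|$ and discard the indices with $t_i=0$. Note that $\sum_it_i\le\#F_n$. Let $z_i$ be the rounding of $t_i^{-1}x_i|_{F_n}$. Then $\sum_it_i|z_i|\le u$, and so
$$\sum_ih_n(x_i)\le\sum_it_ih_n(z_i)+\eps_n\le g_n(u)+\eps_n.$$
Together with Lemma~\ref{lemprofile}(1), this shows that $|g_n-f_n^\sharp|\le2\eps_n$ on $Q$. In particular $g_n(\one)>0$, so $V_n$ is nonempty.

Only countably many coordinates are involved, so the sets $V_n$ define a covering norm. Comparing \eqref{eqXg} with Lemma~\ref{lemprofile}(3), we see that it differs from $\norm{\sum a_nf_n}$ by at most
$$\sum_n2\eps_n|a_n|\le\eps\max_n|a_n|\le\eps\Big\|\sum_na_nf_n\Big\|.\qedhere$$
\end{proof}

We can now prove the first result of the introduction.

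\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition~\ref{propembed} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) holds because $FBL(\N)$ is projective.

Assume (i). We may suppose that $X$ is a closed sublattice of some $FBL(A)$, so the real lattice homomorphisms separate the points of $X$. The kernel of a nonzero such homomorphism is a closed ideal of codimension one. By order continuity it is a projection band, so it is the disjoint complement of an atom of $X$. Therefore only $0$ is disjoint from all the atoms. Using order continuity again, the normalized positive atoms form a $1$-unconditional basis of $X$.

The sets where these atoms do not vanish are pairwise disjoint nonempty open subsets of $[-1,1]^A$. Since the cube has the countable chain condition, there are only countably many of them. Proposition~\ref{propcover} now yields (iii).
\end{proof}

\section{Spreading models in projective Banach lattices}\label{secspread}

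Recall that a normalized basic sequence $(f_n)$ generates the spreading model $(s_l)$ if, for all scalars $a_1,\ldots,a_k$, the norm of $\sum_la_lf_{n_l}$ tends to that of $\sum_la_ls_l$ as $n_1<\cdots<n_k$ and $n_1\to\infty$. Every normalized basic sequence has a subsequence that generates a spreading model \cite{BS}.

We shall compute spreading models from limits of profiles. These limits play a role similar to that of the types of Krivine and Maurey \cite{KM}. Fix a free ultrafilter $\U$ on $\N$. For $h\in Q$, a finite set $F\subset A$ and $\eta>0$, define $h^{F,\eta}\in Q$ by
$$h^{F,\eta}(j)=\begin{cases}\min\{h(j)+\eta,1\}&\text{if } j\in F,\\ 1&\text{if } j\notin F.\end{cases}$$
The \textit{limit profile} of a bounded sequence $(f_n)$ in $FBL(A)$ is the function
$$\gamma(h)=\inf_{F,\eta}\ \lim_{n,\U}f_n^\sharp(h^{F,\eta}),\qquad h\in Q.$$
It is increasing and concave, because $f_n^\sharp$ and each coordinate of $h\mapsto h^{F,\eta}$ are.

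In the next two lemmas we are given, for each $l\in\N$, a bounded sequence $(f_{l,n})_n$ in $FBL(A)$ with limit profile $\gamma_l$. For $a=(a_1,\ldots,a_k)$ we write
\begin{equation}\label{eqN}
N(a)=\sup\Big\{\sum_{l=1}^k|a_l|\gamma_l(h_l): h_l\in Q,\ \sum_{l=1}^kh_l\le\one\Big\}.
\end{equation}

\begin{lem}\label{lemupper}
Let $\V$ be an ultrafilter on $\N^k$ whose image under each coordinate projection is $\U$. Suppose that $f_{1,n_1},\ldots,f_{k,n_k}$ are pairwise disjoint for all $\bar n=(n_1,\ldots,n_k)$ in a member of $\V$. Then
$$\lim_{\bar n,\V}\Big\|\sum_{l=1}^ka_lf_{l,n_l}\Big\|\le N(a).$$
\end{lem}

\begin{proof}
Fix $\eps>0$. For $\bar n$ in the given member of $\V$, Lemma~\ref{lemprofile}(3) provides $u_l(\bar n)\in Q$ with $\sum_lu_l(\bar n)\le\one$ and
$$\Big\|\sum_la_lf_{l,n_l}\Big\|\le\sum_l|a_l|f_{l,n_l}^\sharp(u_l(\bar n))+\eps.$$
Let $h_l$ be the coordinatewise limit of $u_l(\bar n)$ along $\V$. Then $\sum_lh_l\le\one$. For every $F$ and $\eta$ we have $u_l(\bar n)\le h_l^{F,\eta}$ on a member of $\V$, whence
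$$\lim_{\bar n,\V}f_{l,n_l}^\sharp(u_l(\bar n))\le\lim_{n,\U}f_{l,n}^\sharp(h_l^{F,\eta}).$$
So the left-hand side is at most $\gamma_l(h_l)$, and the result follows.
\end{proof}

The opposite estimate comes from a gliding hump. Truncating the test points to finite sets of coordinates is the device used by Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an \cite[Lemma 2.1]{AMR2} to find $\ell_1$-subsequences, which corresponds to taking all $h_l=0$. Here the truncated points are allowed to overlap, and the vectors $h_l$ control the overlap.

\begin{lem}\label{lemhump}
Suppose that $f_{l,n}$ and $f_{l',n'}$ are disjoint whenever $n\neq n'$. For every $\eps>0$ there are $n_1<n_2<\cdots$ such that, for all $k$ and all $a=(a_1,\ldots,a_k)$,
$$N(a)\le(2+\eps)\Big\|\sum_{l=1}^ka_lf_{l,n_l}\Big\|+\eps\max_l|a_l|.$$
\end{lem}

\begin{proof}
Put $\eps_l=2^{-l-1}\eps$, $F_0=\emptyset$ and $n_0=0$. We choose inductively integers $n_l>n_{l-1}$ and finite sets $F_l\supset F_{l-1}$ such that
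\begin{align}
f_{l,n_l}^\sharp(h^{F_{l-1},\eps_l})&\geq\gamma_l(h)-\eps_l&&\text{for all } h\in Q,\label{eqh1}\\
f_{l,n_l}^\sharp(u\one_{F_l})&\geq f_{l,n_l}^\sharp(u)-\eps_l&&\text{for all } u\in Q.\label{eqh2}
\end{align}
To obtain \eqref{eqh1}, write $F=F_{l-1}$. There is a finite set $H\subset Q$ such that every $h\in Q$ is below some $h'\in H$ with $h'\le h+\eps_l/2$ on $F$. By the definition of $\gamma_l$, for all $n$ in a member of $\U$ we have
$$f_{l,n}^\sharp\big((h')^{F,\eps_l/2}\big)\geq\gamma_l(h')-\eps_l\qquad\text{for every } h'\in H.$$
Since $(h')^{F,\eps_l/2}\le h^{F,\eps_l}$ and $\gamma_l(h')\geq\gamma_l(h)$, any such $n>n_{l-1}$ can serve as $n_l$. Lemma~\ref{lemprofile}(2) then provides $F_l$ satisfying \eqref{eqh2}.

Now let $h_1,\ldots,h_k\in Q$ with $\sum_lh_l\le\one$, and put $u_l=h_l^{F_{l-1},\eps_l}\one_{F_l}$. Fix $j\in A$. If $j\notin F_l$, then $u_l(j)=0$. If $j\in F_{l-1}$, then $u_l(j)\le h_l(j)+\eps_l$. The remaining case $j\in F_l\setminus F_{l-1}$ occurs for at most one $l$, and then $u_l(j)\le1$. Hence $\sum_lu_l\le(2+\eps)\one$. By Lemma~\ref{lemprofile}(3), \eqref{eqh1} and \eqref{eqh2},
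$$(2+\eps)\Big\|\sum_la_lf_{l,n_l}\Big\|\geq\sum_l|a_l|f_{l,n_l}^\sharp(u_l)\geq\sum_l|a_l|\big(\gamma_l(h_l)-2\eps_l\big).$$
It remains to take the supremum over the $h_l$.
\end{proof}

For the converse part of Theorem~\ref{thmB} we need to attach Orlicz-type functions to a distributionally concave norm. The connection between distributional convexity and Orlicz spaces is known, cf.\ \cite{Kal,MS}, but we prove the exact form that we use. Let $D=\{0\}\cup\{2^{-k}:k\geq0\}$, and call a vector of $c_{00}$ \textit{dyadic} if its entries lie in $D$.

\begin{lem}\label{lemsep}
Consider a permutation invariant lattice norm on $c_{00}$ with $\norm{e_n}=1$ that is distributionally concave with constant $K$. For every dyadic $a$ with $\norm{a}\le1$ there is a function $M\colon D\to[0,1]$ such that $M(0)=0$, $\sum_nM(a_n)\le1$, and $\sum_nM(z_n)\geq1$ for every dyadic $z$ with $\norm{z}\geq4K$.
\end{lem}

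\begin{proof}
Take $L$ so large that $D_L=\{1,2^{-1},\ldots,2^{-L}\}$ contains all nonzero entries of $a$. Form $b$ by appending to $a$ one entry equal to each $t\in D_L$, so that $\norm{b}\le3$. Let $Z\subset\R^{D_L}$ be the set of all $\nu_z$, where $z\in c_{00}$ has entries in $D_L\cup\{0\}$ and $\norm{z}\geq4K$. If $Z$ is empty, put $M_L=0$.

Otherwise, distributional concavity shows that $\nu_b$ is not in the convex hull of $Z$. So there is a nonzero $M_L\in\R^{D_L}$ with $\langle M_L,\nu_b\rangle\le\langle M_L,\nu\rangle$ for all $\nu\in Z$. As $Z$ is stable under adding vectors with nonnegative integer entries, $M_L\geq0$. All coordinates of $\nu_b$ are at least $1$, so we may normalize $\langle M_L,\nu_b\rangle=1$, and then $M_L\le1$.

Extend $M_L$ by zero to $D$. It has the required properties as far as vectors $z$ with entries in $D_L\cup\{0\}$ are concerned. Any pointwise cluster point of $(M_L)_L$ is a suitable $M$.
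\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Consider a normalized disjoint sequence in a projective Banach lattice that generates a spreading model. We embed the lattice in some $FBL(A)$, normalize again and pass to a subsequence that generates a spreading model there. This changes the model only up to equivalence. So we may assume that the sequence $(f_n)$ lies in $FBL(A)$, and we call its model $(s_l)$.

Put $f_{l,n}=f_n$ for all $l$. Then all the $\gamma_l$ equal one function $\gamma$, and $N(a)$ depends only on $\nu_a$. Lemma~\ref{lemupper}, applied to the ultrafilter of the iterated limit $\lim_{n_1,\U}\cdots\lim_{n_k,\U}$, gives $\norm{\sum a_ls_l}\le N(a)$. Since $\max_l|a_l|\le\norm{\sum a_lf_{n_l}}$, Lemma~\ref{lemhump} gives a subsequence with
$$N(a)\le(2+2\eps)\Big\|\sum_la_lf_{n_l}\Big\|\qquad\text{for all } a\in c_{00}.$$
This subsequence dominates $(s_l)$, which proves the last assertion of the theorem. Shifting the support of $a$ to infinity and letting $\eps\to0$, we also get
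\begin{equation}\label{eqmodel}
\Big\|\sum_la_ls_l\Big\|\le N(a)\le2\Big\|\sum_la_ls_l\Big\|.
\end{equation}

Suppose that $\nu_a=\sum_i\theta_i\nu_{a^i}$, where $\theta_i>0$ and $\sum_i\theta_i=1$. For each $i$, take $h^i_l\in Q$ with $\sum_lh^i_l\le\one$. To each of the $k_t=\nu_a(\{t\})$ entries of $a$ with modulus $t>0$ we assign the vector
$$h_t=\frac1{k_t}\sum_i\theta_i\sum_{l:\,|a^i_l|=t}h^i_l.$$
This is a convex combination of elements of $Q$, and $\sum_tk_th_t\le\one$. By the concavity of $\gamma$,
$$N(a)\geq\sum_tk_t\,t\,\gamma(h_t)\geq\sum_i\theta_i\sum_l|a^i_l|\gamma(h^i_l).$$
Hence $N(a)\geq\sum_i\theta_iN(a^i)$. By \eqref{eqmodel}, the norm of the spreading model is distributionally concave with $K=2$.

For the converse, let $\norm{\cdot}$ be a distributionally concave lattice norm on $c_{00}$ with $\norm{e_n}=1$. After an equivalent renorming we may assume that it is permutation invariant. Let $K$ be its constant and put $C=4K$. Enumerate the dyadic vectors of the unit ball as $a^1,a^2,\ldots$, and let $M_j$ be the function that Lemma~\ref{lemsep} gives for $a^j$. For $0\le\beta\le1$ put
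$$M_j^*(\beta)=\sup_{t\in D}\big(t\beta-M_j(t)\big)\in[0,1].$$
Let $\norm{\cdot}_V$ be the covering norm defined by the sets
$$V_n=\{v_{n,\beta}:\beta=1,2^{-1},\ldots,2^{-n}\},\qquad v_{n,\beta}=\frac1\beta\Big(e_{2n-1}+\sum_{j\le n}M_j^*(\beta)e_{2j}\Big).$$
We claim that for every $a=(a_1,\ldots,a_k)$ and all $n_1<\cdots<n_k$ with $n_1$ large enough,
\begin{equation}\label{eqclaim}
\frac{\norm{a}}{2(C+1)}\le\Big\|\sum_{l=1}^ka_le_{n_l}\Big\|_V\le4\norm{a}.
\end{equation}
We may assume that $a\geq0$ and $\norm{a}=1/2$.

There is $j$ with $a\le a^j\le2a$. If $n_1\geq j$, consider $c=e_{2j}+\sum_lM_j(a^j_l)e_{2n_l-1}$. Then $\norm{c}_1\le2$ and
$$\langle c,v_{n_l,\beta}\rangle=\frac{M_j^*(\beta)+M_j(a^j_l)}{\beta}\geq a^j_l\geq a_l$$
for all the admissible $\beta$. This proves the upper estimate.

For the lower one, take a positive norming functional for $a$ supported in $\{1,\ldots,k\}$, divide it by $C+1$ and round its entries down to elements of $D$. We obtain $b=(b_1,\ldots,b_k)$ of dual norm at most $1/(C+1)$ with $\langle b,a\rangle\geq\norm{a}/(2C+2)$. Any dyadic vector $z$ splits into disjoint pieces with norms in $[C,C+1]$ and one remaining piece of norm less than $C$. On each piece $b$ takes a value at most $1$. On each piece but the last, the sum of the values of $M_j$ is at least $1$. Thus $\sum_l(b_lz_l-M_j(z_l))\le1$, and taking the supremum over $z$ we find
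$$\sum_{l=1}^kM_j^*(b_l)\le1\qquad\text{for every } j.$$
Suppose that every nonzero $b_l$ is at least $2^{-n_1}$. Then $v_{n_l,b_l}\in V_{n_l}$ for those $l$, and the last inequality shows that $\sum_{b_l\neq0}b_lv_{n_l,b_l}\le\one$. Therefore every $c$ that is admissible in the definition of $\norm{\sum a_le_{n_l}}_V$ satisfies
$$\langle b,a\rangle\le\sum_{b_l\neq0}b_l\langle c,v_{n_l,b_l}\rangle\le\norm{c}_1.$$
This proves \eqref{eqclaim}.

By \eqref{eqclaim}, the unit vectors of the covering space are seminormalized, and any spreading model of their normalizations is equivalent to the given basis. By Proposition~\ref{propembed}, they form a disjoint sequence in $FBL(\N)$.
\end{proof}

The same two lemmas give an inequality for arrays, which is not visible in the spreading model of a single sequence.

\begin{prop}\label{propdecouple}
Let $\{f_{l,n}: 1\le l\le k,\ n\in\N\}$ be a bounded family of pairwise disjoint elements of $FBL(A)$. Then
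$$\liminf_n\Big\|\sum_{l=1}^kf_{l,n}\Big\|\le2\sup_{n_1<\cdots<n_k}\Big\|\sum_{l=1}^kf_{l,n_l}\Big\|.$$
\end{prop}

\begin{proof}
Put $f_{l,n}=0$ for $l>k$. Apply Lemma~\ref{lemupper} to the image of $\U$ under $n\mapsto(n,\ldots,n)$. It shows that the left-hand side is at most $N(1,\ldots,1)$. By Lemma~\ref{lemhump}, this number is at most the right-hand side.
\end{proof}

\begin{cor}\label{cormixed}
If $1\le q<p\le\infty$, then $(\bigoplus_n\ell_q^n)_{\ell_p}$ does not embed in a projective Banach lattice.
\end{cor}

\begin{proof}
Suppose that $T$ is a lattice embedding of this space in $FBL(A)$ with $\norm{x}\le\norm{Tx}\le C\norm{x}$. Given $k$, let $f_{l,n}$ be the image of the $l$-th unit vector of the summand $\ell_q^{n+k}$. Proposition~\ref{propdecouple} gives $k^{1/q}\le2Ck^{1/p}$, which is false for large $k$.
\end{proof}

\section{Embeddability of classical sequence spaces}\label{secclassical}

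The positive parts of Theorem~\ref{thmC} rest on two permanence properties. Recall that the $p$-convexification of a sequence lattice is given by the norm $a\mapsto\big\||a|^p\big\|^{1/p}$.

\begin{lem}\label{lemperm}
Up to lattice isometry, the class of the spaces $X_g$ is stable under countable $\ell_1$-sums and under $p$-convexification for $1<p<\infty$.
\end{lem}

\begin{proof}
For $\ell_1$-sums, take the union of the systems, letting different systems use disjoint sets of coordinates. For the convexification, add a new coordinate $t$ and put $\tilde g_n(t,u)=t^{1-1/p}g_n(u)^{1/p}$. This is again a concave system. For fixed $u_n$, H\"older's inequality and its case of equality give
$$\sup\Big\{\sum_n|a_n|\tilde g_n(t_n,u_n): t_n\geq0,\ \sum_nt_n\le1\Big\}=\Big(\sum_n|a_n|^pg_n(u_n)\Big)^{1/p}.$$
So $\norm{a}_{\tilde g}=\big\||a|^p\big\|_g^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
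(a) Let $M_n\colon[0,\infty)\to[0,\infty)$ be convex, not identically zero, with $M_n(0)=0$. The modular norm of $a\in c_{00}$ is the least $\rho$ such that $\sum_nM_n(|a_n|/\rho)\le1$. Using the coordinates $0,1,2,\ldots$, define
$$g_n(u)=\inf_{t>0}\frac{u(0)+M_n(t)u(n)}{t}.$$
This function is concave, positively homogeneous and upper semicontinuous, and $g_n(\one)>0$. It is also lower semicontinuous, because it is increasing and all points close to $u$ dominate $(1-\eps)u$ on the two relevant coordinates. So $g$ is a concave system.

Let $a\geq0$ have modular norm one, so that $\sum_nM_n(a_n)=1$. In the sums below, $n$ runs over the support of $a$. If $\sum_nu_n\le\one$, then
$$\sum_na_ng_n(u_n)\le\sum_n\big(u_n(0)+M_n(a_n)u_n(n)\big)\le2.$$
Conversely, let $m_n$ be the right derivative of $M_n$ at $a_n$. Put
$$\sigma_n=m_na_n-M_n(a_n)\geq0,\qquad \lambda=\Big(1+\sum_n\sigma_n\Big)^{-1},\qquad u_n=\lambda(\sigma_ne_0+e_n).$$
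Then $\sum_nu_n\le\one$. By convexity, $\sigma_n+M_n(t)\geq m_nt$ for all $t$, so $g_n(u_n)\geq\lambda m_n$. Hence $\sum_na_ng_n(u_n)\geq\lambda\sum_nm_na_n=1$. We conclude that $1\le\norm{a}_g\le2$, and Proposition~\ref{propembed} applies.

(b) Suppose that $p_1\le\cdots\le p_r$. We show by induction on $r$ that the space is isometric to some $X_g$, starting with the scalar field for $r=0$. If $p_1=\infty$, the space is $c_0$, which is given by $g_n(u)=u(0)$. Otherwise it is the $p_1$-convexification of $\ell_1(Y)$, where $Y$ is the iterated sum with exponents $p_2/p_1\le\cdots\le p_r/p_1$, and Lemma~\ref{lemperm} applies. The isometric embedding now comes from Proposition~\ref{propembed}. If instead $p_i>p_{i+1}$ for some $i$, the space contains $(\bigoplus_n\ell_{p_{i+1}}^n)_{\ell_{p_i}}$ as a sublattice, and we use Corollary~\ref{cormixed}.

(c) The norm of $\ell_{p,q}$ is equivalent to
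$$\norm{a}_{p,q}=\Big(\sum_nw_n(a_n^*)^q\Big)^{1/q},\qquad w_n=n^{q/p-1},$$
where $(a_n^*)$ is the decreasing rearrangement of $(|a_n|)$. The case $q=p$ is covered by (b).

Let $q<p$, so that $w_n$ decreases to $0$. The system $g_n(u)=\min\{ku(0),u(n)\}$ defines a space $Y_k$ whose norm is $a_1^*+\cdots+a_k^*$. Summation by parts gives
$$\norm{a}_{p,q}^q=\sum_k(w_k-w_{k+1})\big\||a|^q\big\|_{Y_k}.$$
So $a\mapsto\big((w_k-w_{k+1})^{1/q}a\big)_k$ is a lattice embedding of $\ell_{p,q}$ in the $q$-convexification of $(\bigoplus_kY_k)_{\ell_1}$. The latter embeds in $FBL(\N)$ by Lemma~\ref{lemperm} and Proposition~\ref{propembed}.

Let $q>p$. The unit vector basis is its own spreading model, so by Theorem~\ref{thmB} it suffices to see that the norm is not distributionally concave. Fix $m\in\N$. For $1\le i\le m$, let $a^i$ have $m2^i$ entries equal to $(m2^i)^{-1/p}$ and no other nonzero entries. Let $a$ have $2^i$ entries equal to $(m2^i)^{-1/p}$ for each such $i$. Then $\nu_a=\frac1m\sum_i\nu_{a^i}$ and $\|a^i\|_{p,q}^q\geq p/q$. However,
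$$\norm{a}_{p,q}^q\le\sum_{i=1}^m2^i\,2^{(i+1)(q/p-1)}(m2^i)^{-q/p}=2^{q/p-1}m^{1-q/p},$$
which tends to $0$ as $m\to\infty$.

(d) Let $1\le p<\infty$, and let $T^{(p)}$ be the $p$-convexification of Tsirelson's space $T=T^{(1)}$. Its basis is dominated by that of $\ell_p$, every spreading model of its basis is equivalent to the basis of $\ell_p$, and it contains no copy of $\ell_p$ \cite{CS}. If $T^{(p)}$ embedded in a projective Banach lattice, Theorem~\ref{thmB} would give a subsequence of the basis that dominates the basis of $\ell_p$. This subsequence would span a copy of $\ell_p$, a contradiction.
\end{proof}

For $1<p<\infty$, the lattice $FBL[\ell_p]$ is not projective \cite{AMR2}. For large $p$ more is true.

\begin{cor}\label{corFBL}
If $2<p<\infty$, then $FBL[\ell_p]$ does not embed in any projective Banach lattice.
\end{cor}

\begin{proof}
The lattice $X=(\bigoplus_n\ell_2^n)_{\ell_p}$ is linearly isomorphic to $\ell_p$ by a theorem of Pe\l czy\'nski \cite[Section 2.b]{LT}. So $FBL[X]$ is lattice isomorphic to $FBL[\ell_p]$. Since $X$ embeds in $FBL[X]$ \cite{AMRT}, Corollary~\ref{cormixed} finishes the proof.
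\end{proof}

Finally, we show that the criterion of Theorem~\ref{thmB} for spreading models is not a criterion for embeddability, even among symmetric spaces. The example follows the usual method of placing a space with an unconditional basis inside a symmetric one, cf.\ \cite[Section 3.b]{LT}.

\begin{exa}\label{example}
Let $W=(\bigoplus_n\ell_1^n)_{\ell_2}$, with its unit vectors indexed by $\N$. Put $N_k=16^{k^2}$ and define on $c_{00}$
$$q_k(a)=N_k^{-1/4}\Big(\sum_{n\le N_k}(a_n^*)^2\Big)^{1/2},\qquad\norm{a}=\big\|(q_k(a))_k\big\|_W.$$
The quantity
$$q_k(a)^2=N_k^{-1/2}\min_{\lambda\geq0}\Big(N_k\lambda+\int(t^2-\lambda)^+\,d\nu_a(t)\Big)$$
is a concave function of $\nu_a$, and $y\mapsto\|(y_k^{1/2})_k\|_W^2$ is increasing and concave on nonnegative sequences. Hence this symmetric norm is distributionally concave.

Let $x_k=N_k^{-1/4}\one_{I_k}$, where the $I_k$ are disjoint sets with $\#I_k=N_k$. Then $q_j(x_k)=2^{-|j^2-k^2|}$, which is at most $2^{-j-k}$ for $j\neq k$. Consequently,
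$$|b_j|\le q_j\Big(\sum_kb_kx_k\Big)\le|b_j|+2^{-j}\max_k|b_k|,$$
and so $\norm{b}_W\le\norm{\sum b_kx_k}\le2\norm{b}_W$. Thus the completion contains $W$ as a sublattice. By Corollary~\ref{cormixed}, it does not embed in a projective Banach lattice.
\end{exa}

\section{Problems}

Condition (iii) of Theorem~\ref{thmA} is a representation of the norm, whereas Theorem~\ref{thmB} involves only an inequality. By Example~\ref{example}, that inequality does not suffice for a symmetric space to be a covering space.

\begin{prob}
Can covering spaces, or at least the symmetric ones, be characterized up to isomorphism by inequalities on disjoint vectors?
\end{prob}

A projective Banach lattice cannot contain Tsirelson's space as a sublattice. The domination in Theorem~\ref{thmB} goes in one direction only, so it does not exclude every space without copies of $\ell_p$ or $c_0$.

\begin{prob}
Does every infinite-dimensional closed sublattice of a projective Banach lattice contain a sublattice isomorphic to $c_0$ or to some $\ell_p$?
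\end{prob}

Corollary~\ref{corFBL} shows that $FBL(\N)=FBL[\ell_1]$ does not contain all the separable lattices $FBL[E]$, but its proof needs $p>2$.

\begin{prob}
For which Banach spaces $E$ does $FBL[E]$ embed in a projective Banach lattice? Is this so for $E=\ell_2$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMR1} A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an, \textit{On the Banach lattice $c_0$}, Rev. Mat. Complut. 34 (2021).

\bibitem{AMR2} A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an, \textit{On projective Banach lattices of the form $C(K)$ and $FBL[E]$}, J. Math. Anal. Appl. 489 (2020); arXiv:2002.12423.

\bibitem{AMRT} A. Avil\'es, G. Mart\'inez-Cervantes, J. Rodr\'iguez and P. Tradacete, \textit{A Godefroy--Kalton principle for free Banach lattices}, Israel J. Math. 247 (2022); arXiv:2011.04639.

\bibitem{ART} A. Avil\'es, J. Rodr\'iguez and P. Tradacete, \textit{The free Banach lattice generated by a Banach space}, J. Funct. Anal. 274 (2018), 2955--2977.

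\bibitem{BS} A. Brunel and L. Sucheston, \textit{On B-convex Banach spaces}, Math. Systems Theory 7 (1974), 294--299.

\bibitem{CS} P. G. Casazza and T. J. Shura, \textit{Tsirelson's space}, Lecture Notes in Mathematics 1363, Springer, 1989.

\bibitem{Kal} N. J. Kalton, \textit{Lattice structures on Banach spaces}, Mem. Amer. Math. Soc. 103 (1993), no. 493.

\bibitem{KM} J.-L. Krivine and B. Maurey, \textit{Espaces de Banach stables}, Israel J. Math. 39 (1981), 273--295.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach spaces I}, Springer, 1977.

\bibitem{MS} S. Montgomery-Smith and E. M. Semenov, \textit{Random rearrangements and operators}, Amer. Math. Soc. Transl. Ser. 2, 184 (1998), 157--183.

\bibitem{OTTT} T. Oikhberg, M. A. Taylor, P. Tradacete and V. G. Troitsky, \textit{Free Banach lattices}, arXiv:2210.00614.

\bibitem{dPW} B. de Pagter and A. W. Wickstead, \textit{Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 105--143.

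\bibitem{RS} Y. Raynaud and C. Sch\"utt, \textit{Some results on symmetric subspaces of $L_1$}, Studia Math. 89 (1988), 27--35.

\bibitem{Sch} C. Sch\"utt, \textit{Lorentz spaces that are isomorphic to subspaces of $L^1$}, Trans. Amer. Math. Soc. 314 (1989), 583--595.

\end{thebibliography}

\end{document}
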